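\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[The sum formula for canonical syzygies]{A short proof of the sum formula for canonical syzygies of curves on toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castryck, Cools, Demeyer and Lemmens expressed the canonical Betti numbers of a smooth curve on a toric surface through the Betti numbers of the surface attached to the interior polygon, provided that the latter surface is Gorenstein weak Fano or that this polygon has enough boundary points. We give a short proof that takes place in a single semigroup ring. It works in every characteristic and also covers singular curves.
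\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$, and write $\chi^m = x^iy^j$ for $m=(i,j)\in\ZZ^2$. The monomials indexed by the lattice points of a two-dimensional lattice polygon $\Delta$ define an embedding $\varphi_\Delta$ of $(k^*)^2$ in a projective space, and the closure of the image is the toric surface $X_\Delta$. Take an irreducible Laurent polynomial $f$ with support in $\Delta$. Let $U_f\subseteq (k^*)^2$ be its zero locus and $C_f\subseteq X_\Delta$ the closure of $\varphi_\Delta(U_f)$.

We denote by $P=\Delta^{(1)}$ the convex hull of the interior lattice points of $\Delta$. Throughout, $P$ is two-dimensional and has $g\geq 4$ lattice points. Our object of study is the curve
\[ C=\overline{\varphi_P(U_f)}\ \subseteq\ X_P\ \subseteq\ \PP^{g-1}. \]
When $C_f$ is a smooth hyperplane section of $X_\Delta$, it has genus $g$ and $C$ is its canonical model. This is Khovanskii's theorem~\cite{Kh}, in the form recalled in~\cite[\S1]{CC}.

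\subsection*{The sum formula}

Let $S$ be the homogeneous coordinate ring of $\PP^{g-1}$. For a graded $S$-module $M$ put
\[ K_{p,q}(M)=\Tor^S_p(M,k)_{p+q},\qquad \kappa_{p,q}(M)=\dim K_{p,q}(M), \]
so that $\kappa_{p,q}$ sits in column $p$ and row $q$ of the graded Betti table. For a subvariety of $\PP^{g-1}$ these symbols refer to its homogeneous coordinate ring. For $1\leq \ell\leq g-3$ set
\[ a_\ell=\kappa_{\ell,1}(C),\qquad b_\ell=\kappa_{\ell,1}(X_P),\qquad c_\ell=\kappa_{g-2-\ell,2}(X_P). \]
Castryck, Cools, Demeyer and Lemmens proved the following in characteristic zero.

\begin{theorem}[see {\cite[Thm.\,1.2]{CCDL}}]\label{main}
Suppose that $C_f$ is a smooth hyperplane section of $X_\Delta$ and that one of the following holds:
\begin{itemize}
\item[(i)] $X_P$ is Gorenstein weak Fano, that is, $-K_{X_P}$ is Cartier, big and nef;
\item[(ii)] $|\partial P\cap\ZZ^2|\geq g/2+1$.
\end{itemize}
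Then $a_\ell=b_\ell+c_\ell$ for $\ell=1,\dots,g-3$, and the graded Betti table of the canonical model $C$ does not depend on $f$.
\end{theorem}

\noindent We obtain it from a statement in which smoothness plays no role.

\begin{theorem}\label{general}
Suppose that $\Delta$ is the Newton polygon of $f$ and that \textup{(i)} or \textup{(ii)} holds. Then
\begin{equation}\label{sum}
\kappa_{p,q}(C)=\kappa_{p,q}(X_P)+\kappa_{g-2-p,\,3-q}(X_P)\qquad\text{for all } p,q.
\end{equation}
\end{theorem}

\subsection*{Comparison with earlier work}

The proof in~\cite{CCDL}, which is the only one we know of, runs on the minimal resolution of $X_\Delta$. It first shows that the adjoint divisor on this resolution is base-point free, and then derives a long exact sequence from toric vanishing theorems. Since hypothesis (i) concerns a different surface, $\Delta$ is enlarged to a maximal polygon, and the hypothesis is carried from $X_P$ to the surface of that polygon and from there to the resolution. A theorem on lattice points in Minkowski sums~\cite{HNPS} then finishes case (i), and a theorem of Hering and Schenck~\cite{He,Sch} finishes case (ii).

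We keep two ideas of~\cite{CCDL}: the formula amounts to the vanishing of multiplication by $f$ on Koszul cohomology, and in case (i) one should expand $f$ in anticanonical sections. The simplification is to stay on $X_P$, where $C$ need not be a Cartier divisor. Viewed as a rational section of $\mathcal{O}_{X_P}(1)$, the polynomial $f$ has a simple pole along every boundary curve. This one fact identifies the ideal of $C$ with the canonical module of the coordinate ring of $X_P$, up to a shift. It also reduces the Minkowski sum problem to intersecting two segments on a line. No resolution, adjoint divisor, maximal polygon or comparison of fans is needed.

Beyond basic facts on polygons and toric divisors, we quote two classical results. One is the Hochster--Danilov--Stanley theorem on normal semigroup rings, which takes the place of the vanishing and duality theorems used in~\cite{CCDL}. The other is Baker's genus bound, which serves only to pass from Theorem~\ref{general} to Theorem~\ref{main}. For case (ii) we need an instance of Green's vanishing theorem~\cite{Gr}, and we include its short proof. Lemmens~\cite{Le} already observed that a vanishing result of this kind, together with duality, gives the relevant half of the Hering--Schenck theorem.

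Comparing the Koszul cohomology of a variety with that of a divisor goes back to~\cite[(3.b.1)]{Gr}. Lelli-Chiesa~\cite{LC} combined this with Green's vanishing theorem in her work on Green's conjecture for curves on rational surfaces, which has recently been extended by Geiger and Kretschmer~\cite{GK}.

\section{An exact sequence of graded modules}\label{sec:sequence}

For an edge $e$ of $P$, let $v_e$ be its primitive inner normal vector, and let $r_e$ be the integer for which $h_e(m)=\langle m,v_e\rangle+r_e$ vanishes on $e$. Thus $P$ is given by the inequalities $h_e\geq 0$. The first lemma is well known from the work of Koelman~\cite{Ko} and of Haase and Schicho~\cite{HS}.

\begin{lemma}\label{height}
For each edge $e$ of $P$, the minimum of $h_e$ on $\Delta$ is $-1$.
\end{lemma}

\begin{proof}
The minimum is attained at a vertex $m$ of $\Delta$, and it is negative because $e$ lies in the interior of $\Delta$. Take neighbouring lattice points $s,s'$ on $e$. Any lattice point of the triangle $\conv\{s,s',m\}$ other than $m$ is interior to $\Delta$, so it satisfies $h_e\geq0$, so it is $s$ or $s'$. By Pick's formula the triangle has area $1/2$. Its area also equals $|h_e(m)|/2$.
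\end{proof}

Grade $T=k[x^{\pm1},y^{\pm1},t^{\pm1}]$ by the degree in $t$. For $F\in T$ let $\nu_e(F)$ be the least value of $\langle m,v_e\rangle+qr_e$ over the monomials $\chi^mt^q$ occurring in $F$, with $\nu_e(0)=\infty$. As $T$ is a domain, $\nu_e(FG)=\nu_e(F)+\nu_e(G)$. Put
\[ R=\{F\in T \mid \nu_e(F)\geq 0\text{ for all }e\},\qquad
\omega=\{F\in T \mid \nu_e(F)\geq 1\text{ for all }e\}. \]
Then $R$ is spanned by the monomials in the cone over $P\times\{1\}$, and $\omega$ by those in the interior of this cone. In particular $\omega$ lives in degrees $\geq1$, and
\[ n:=\dim\omega_1=g-|\partial P\cap\ZZ^2|. \]

Every lattice point of $qP$ is a sum of $q$ lattice points of $P$~\cite[\S2.2]{CLS}. Hence $R$ is the homogeneous coordinate ring of $X_P$, and $R_1=S_1$. By the theorems of Hochster and of Danilov and Stanley~\cite[Thm.\,6.3.5]{BH}, the ring $R$ is Cohen--Macaulay and its graded canonical module $\Ext_S^{g-3}(R,S(-g))$ is $\omega$. So $\Hom_S(-,S(-g))$ turns the minimal free resolution of $R$ into that of $\omega$, which gives
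\begin{equation}\label{duality}
\kappa_{p,q}(\omega)=\kappa_{g-3-p,\,3-q}(R).
\end{equation}

\begin{lemma}\label{ideal}
If $\Delta$ is the Newton polygon of $f$, then the ideal of $C$ in $R$ is $tf\omega$.
\end{lemma}

\begin{proof}
Since $f$ is irreducible, a Laurent polynomial vanishes on $U_f$ exactly when it is divisible by $f$. So the ideal is $R\cap tfT$. Lemma~\ref{height} says that $\nu_e(tf)=-1$ for every $e$. Hence for $G\in T$ we have $tfG\in R$ if and only if $G\in\omega$.
\end{proof}

\noindent For smooth hyperplane sections, Castryck and Cools~\cite[\S3]{CC} obtained this description by comparing Hilbert functions.

Let $A$ be the homogeneous coordinate ring of $C$. In the situation of Lemma~\ref{ideal} we have an exact sequence
\[ 0\longrightarrow\omega(-1)\xrightarrow{\ tf\ }R\longrightarrow A\longrightarrow0, \]
and the long exact sequence for $\Tor^S(-,k)$ reads
\begin{equation}\label{les}
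K_{p,q-1}(\omega)\xrightarrow{\ \mu\ }K_{p,q}(R)\to K_{p,q}(A)\to K_{p-1,q}(\omega)\xrightarrow{\ \mu\ }K_{p-1,q+1}(R),
\end{equation}
where $\mu$ is induced by multiplication by $tf$. In view of~\eqref{duality}, formula~\eqref{sum} holds as soon as all the maps $\mu$ are zero.

\section{Lattice points in the Gorenstein weak Fano case}\label{sec:fano}

The polygon of the torus-invariant anticanonical divisor of $X_P$ is
\[ Q=\{u\in\RR^2\mid \langle u,v_e\rangle\geq-1\text{ for all }e\}. \]
This divisor is always big. By the usual criteria for a toric divisor to be Cartier and nef~\cite[Thms.\,4.2.8, 6.1.7 and 6.3.12]{CLS}, hypothesis (i) means the following:
\begin{itemize}
\item[$(*)$] for any two adjacent edges $e,e'$ of $P$ there is a point $u\in Q\cap\ZZ^2$ with $\langle u,v_e\rangle=\langle u,v_{e'}\rangle=-1$.
\end{itemize}

\begin{lemma}\label{split}
If \textup{(i)} holds, then every $m\in\Delta\cap\ZZ^2$ can be written as $s+u$ with $s\in P\cap\ZZ^2$ and $u\in Q\cap\ZZ^2$.
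\end{lemma}

\begin{proof}
If $m\in P$, take $u=0$. Otherwise Lemma~\ref{height} gives an edge $e=[s_1,s_2]$ with $h_e(m)=-1$. For $i=1,2$ let $e_i$ be the other edge through $s_i$, and let $u_i$ be the point that $(*)$ attaches to $e$ and $e_i$. Both $m-u_1$ and $m-u_2$ lie on the line through $e$, which we order so that $s_1<s_2$. By Lemma~\ref{height} again,
\[ h_{e_i}(m-u_i)=h_{e_i}(m)+1\geq0, \]
that is, $m-u_1\geq s_1$ and $m-u_2\leq s_2$. So the segment joining $m-u_1$ and $m-u_2$ lies neither entirely before $e$ nor entirely after it, and therefore meets $e$. Both segments have integral end points, so they share a lattice point $s$. Then $u=m-s$ lies between $u_1$ and $u_2$, hence in $Q$.
\end{proof}

\begin{remark}
By~\cite[Lem.\,3.2]{CCDL}, hypothesis (i) holds whenever $X_\Delta$ is Gorenstein weak Fano. We do not need this, but Lemma~\ref{height} yields it without the case analysis given there. Indeed, the anticanonical polygon $Q'$ of $X_\Delta$ is then a lattice polygon with $0$ in its interior, and $s+Q'\subseteq\Delta$ for each $s\in P\cap\ZZ^2$. Taking $s$ on $e$ shows that $\langle u,v_e\rangle\geq-1$ for all $u\in Q'$. Let $N$ be the convex hull of the $v_e$. An interior lattice point $v$ of $N$ satisfies $\langle u,v\rangle>-1$, hence $\langle u,v\rangle\geq0$, for every vertex $u$ of $Q'$, so $v=0$. It follows that the normals of two adjacent edges of $P$ lie on a common edge of $N$, and by Pick's formula this edge is at lattice distance one from $0$. This is $(*)$.
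\end{remark}

\section{Proof of the sum formula}\label{sec:proof}

The next lemma is a case of Green's vanishing theorem~\cite[(3.a.1)]{Gr}, and the idea of evaluating at general points is his.

\begin{lemma}\label{green}
One has $K_{p,q}(\omega)=0$ for $q\leq0$, and $K_{p,1}(\omega)=0$ for $p\geq n$.
\end{lemma}

\begin{proof}
Compute $\Tor$ with the Koszul complex. Since $\omega_q=0$ for $q\leq0$, the first claim is clear, and $K_{p,1}(\omega)$ is the kernel of the differential
\[ \textstyle\delta:\bigwedge^pR_1\otimes\omega_1\longrightarrow\bigwedge^{p-1}R_1\otimes\omega_2. \]
We may assume $p\geq n\geq1$. Set $t=1$, and regard $F_1\wedge\dots\wedge F_p\otimes G$ as the function
\[ (z_1,\dots,z_p;z)\longmapsto\det\bigl(F_i(z_j)\bigr)\,G(z) \]
of $p+1$ points of $(k^*)^2$. This identification is injective, because the monomial basis elements become non-zero Laurent polynomials with disjoint supports. Expanding the determinant along its $j$th column gives, for any $\alpha\in\bigwedge^pR_1\otimes\omega_1$,
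\[ \alpha(z_1,\dots,z_p;z_j)=\pm(\delta\alpha)(z_1,\dots,\widehat{z_j},\dots,z_p;z_j). \]
So if $\delta\alpha=0$, then $\alpha(z_1,\dots,z_p;\,\cdot\,)$ is an element of $\omega_1$ that vanishes at $z_1,\dots,z_p$. For general $z_1,\dots,z_p$ such an element is zero, because $p\geq\dim\omega_1$. Hence $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We must show that the maps $\mu:K_{p,q}(\omega)\to K_{p,q+1}(R)$ in~\eqref{les} vanish.

Assume (i). For $u\in Q\cap\ZZ^2$ we have $\nu_e(\chi^u)\geq-1$ for all $e$, so multiplication by $\chi^u$ is an $S$-linear map $\omega\to R$. Applying Lemma~\ref{split} to the monomials of $f$, we can write
\[ tf=\sum_{u\in Q\cap\ZZ^2}L_u\,\chi^u\qquad\text{with } L_u\in R_1=S_1. \]
The functor $\Tor^S_p(-,k)$ is $S$-linear, and the linear forms $L_u$ annihilate $\Tor_p^S(R,k)$ because they annihilate $k$. Hence $\mu=0$.

Assume (ii), which says that $2n\leq g-2$. If $\mu\neq0$, then its source and target are non-zero, so by~\eqref{duality} both $K_{p,q}(\omega)$ and $K_{g-3-p,\,2-q}(\omega)$ are non-zero. Lemma~\ref{green} forces first $q=1$, and then $p\leq n-1$ and $g-3-p\leq n-1$. Adding these inequalities gives $g-1\leq 2n$, a contradiction.
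\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Delta'\subseteq\Delta$ be the Newton polygon of $f$. Baker's bound~\cite{Ba,Be} states that the geometric genus of $U_f$ is at most the number of interior lattice points of $\Delta'$. That genus is $g$, so all $g$ interior lattice points of $\Delta$ are interior to $\Delta'$. Replacing $\Delta$ by $\Delta'$ therefore changes neither $P$ nor $C$, and Theorem~\ref{general} applies. The right-hand side of~\eqref{sum} does not involve $f$, and for $(p,q)=(\ell,1)$ the formula reads $a_\ell=b_\ell+c_\ell$.
\end{proof}

\end{document}
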